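# A Shortcut through Paradise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved in ZFC that no inclusion holds between any two of the $\sigma$-ideals attached to Sacks, Miller, Laver, willow tree, Matet, Silver and Mathias forcing. We give a short proof in which one construction of perfect sets serves all pairs. The idea is to write a prescribed real into every triple of points of the perfect set. The construction also recovers Brendle's theorem that Mycielski's ideal $\mathfrak P_2$ is not contained in the Matet ideal.

## Introduction

Marczewski [Mar] studied the sets of reals that can be avoided by passing from any perfect set to a perfect subset. They form the ideal $s^0$. Replacing perfect sets by the conditions of another tree forcing $\mathbb I$ gives an ideal $i^0$. Mathias forcing, for instance, gives the nowhere Ramsey sets of Galvin and Prikry [GP].

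Brendle [Bre] considered seven such ideals and showed in ZFC that none is contained in another. He reduces the theorem to nine pairs of forcings and designs special trees for these case by case. The two pairs involving $s^0$ are much harder than the rest. They require a partition theorem for Sacks trees, a division of these trees into nine types, and two different two-dimensional systems of subtrees, one for Miller trees and one for willow trees. We know of no later simplification: [BKW] refers to [Bre] for these results, and [MRZ] obtains variants by adapting the original constructions.

Our proof uses no partition theorem and no types. Inside a Miller tree we build a perfect set in rounds, extending the current nodes from left to right or from right to left according to the digits of a real $r$. Any three points of this set determine a tail of $r$. By varying $r$ we can therefore place a perfect set in every Miller tree so that two of these sets share at most two points. A suitable choice of one point from each gives an $s^0$-set meeting every Miller tree. Laver, willow and Silver trees are handled by the same construction, and two evident properties of the perfect sets take care of the other ideals. In the end, four sets account for all forty-two non-inclusions.

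Several ingredients are borrowed. Coding a real by the way three branches of a superperfect tree overtake one another is due to Veličković and Woodin [VW, Theorem 1]. We need a version in which all triples from a perfect set carry the same code, and we prove it from scratch. The diagonalization in 1.3 is a variant of those in [Bre, 1.4], [BKW, Theorem 13] and [BW, Theorem 7]. Almost disjoint branches are used in [Bre, 2.5, 2.6, 3.1], and what we call closeness is a feature shared by the perfect trees of [Bre, 2.1, 2.5, 2.7]. Our contribution is the use of coding to dispose of the Sacks cases, and the reduction of all cases to one construction. The only outside result needed is that an uncountable closed set contains a perfect set.

Section 1 collects the preliminaries, section 2 proves the theorem, and section 3 contains two complements.

**Notation.** We work in $[\omega]^\omega$ and identify subsets of $\omega$, finite or infinite, with their increasing enumerations. Thus nodes of trees are finite sets and branches are infinite sets. Perfect sets are nonempty, and $\mathfrak c=2^{\aleph_0}$. For finite sets, $a<b$ means that every element of $a$ is below every element of $b$. The lexicographic order is written $\prec$, so $x\prec y$ iff $\min(x\triangle y)\in x$. Two sets are *almost disjoint* if their intersection is finite.

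## § 1. Preliminaries

**1.1.** We identify a tree with its set of branches. Conditions are then perfect subsets of $[\omega]^\omega$, ordered by inclusion.

- *Sacks forcing* $\mathbb S$ consists of all perfect sets.
- *Miller forcing* $\mathbb M$ consists of the trees in which every node has one or infinitely many immediate successors, and every node extends to a splitting node. The shortest splitting node is the *stem*.
- *Laver forcing* $\mathbb L$ consists of the Miller trees in which every node extending the stem splits.

Given nonempty finite *blocks* $a_0<a_1<\cdots$ and a *root* $c\subseteq\omega$ disjoint from all of them, put
$$[c;a_0,a_1,\dots]=\Big\{c\cup\bigcup_{n\in E}a_n : E\subseteq\omega\Big\}\cap[\omega]^\omega .$$

- *Willow tree forcing* $\mathbb W$ consists of all these sets.
- *Matet forcing* $\mathbb T$ consists of those with $c$ finite and $c<a_0$.
- *Silver forcing* $\mathbb V$ consists of those whose blocks are singletons.
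- *Mathias forcing* $\mathbb R$ consists of those satisfying both restrictions.

Up to passing to dense subsets, which does not affect the ideals, these are the forcings of [Bre, 1.1 and 1.2]. The splitting nodes of a Matet condition are the unions of its root with finitely many blocks. Hence
$$\mathbb R\subseteq\mathbb L\subseteq\mathbb M\subseteq\mathbb S,\qquad \mathbb R\subseteq\mathbb V\subseteq\mathbb W\subseteq\mathbb S,\qquad \mathbb R\subseteq\mathbb T\subseteq\mathbb M\cap\mathbb W .$$

From now on $\mathbb I$ and $\mathbb J$ range over these seven forcings. The ideal of $\mathbb I$ is
$$i^0=\{X\subseteq[\omega]^\omega : \forall I\in\mathbb I\ \exists I'\in\mathbb I\ (I'\subseteq I\setminus X)\}.$$
This defines $s^0,m^0,\ell^0,w^0,t^0,v^0$ and $r^0$.

**1.2.** We include proofs of two standard facts.

**Lemma.** *(a) Every set of size less than $\mathfrak c$ is in $i^0$.*

*(b) Every closed set containing no $\mathbb I$-condition is in $i^0$.*

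*Proof.* (a) It suffices to find $\mathfrak c$ pairwise disjoint conditions inside a given one.

- For $\mathbb S$, use a copy of $2^\omega\times2^\omega$.
- For $\mathbb M$ and $\mathbb L$, divide the successors of each splitting node into two infinite halves. For $r\in2^\omega$, keep the branches that enter half $r(n)$ at their $n$-th splitting node, for all $n$.
- For $\mathbb W$ and $\mathbb V$, take $[c\cup\bigcup_{n\in E}a_{2n};a_1,a_3,\dots]$ for $E\subseteq\omega$.
- For $\mathbb T$ and $\mathbb R$, keep only the blocks $a_n$ with $n\in E$, where $E$ ranges over an almost disjoint family of size $\mathfrak c$.

(b) Let $F$ be such a set and let $I\in\mathbb I$. Then $I\setminus F$ is nonempty and open in $I$, so it contains a condition: restrict the tree to a long node, or decide finitely many blocks. ∎

**1.3.** All our sets come from the following diagonalization.

**Lemma.** *Let $P_\alpha$ $(\alpha<\mathfrak c)$ be perfect sets with pairwise finite intersections. Call a closed set* thin *if it meets each $P_\alpha$ in a countable set. There is a set $X$ meeting every $P_\alpha$ such that*

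*(a) $|X\cap D|<\mathfrak c$ for every thin $D$;*

*(b) $X\in i^0$ whenever the thin conditions are dense in $\mathbb I$;*

*(c) $X\in s^0$.*

*Proof.* List the thin sets as $D_\alpha$ $(\alpha<\mathfrak c)$ and choose
$$x_\alpha\in P_\alpha\setminus\bigcup_{\beta<\alpha}(P_\beta\cup D_\beta).$$
This is possible because at most $|\alpha|\cdot\aleph_0<\mathfrak c$ points of $P_\alpha$ are excluded. Let $X=\{x_\alpha:\alpha<\mathfrak c\}$.

The set $X\cap(P_\beta\cup D_\beta)$ is contained in $\{x_\alpha:\alpha\le\beta\}$, so it has size less than $\mathfrak c$. This gives (a). By Lemma 1.2(a), a condition contained in some $P_\beta$ or $D_\beta$ has a subcondition disjoint from $X$. This gives (b). It also gives (c), since a perfect set that is not thin meets some $P_\beta$ in an uncountable closed set, and so has a perfect subset inside $P_\beta$. ∎

**1.4.** We *grow* subtrees of a Miller tree $T$ as follows. At the start only the stem is chosen. A *step at* a chosen node $\sigma$ chooses a new splitting node $\sigma\cup b$ of $T$, where the nonempty block $b$ lies above all numbers used so far. Such a step is always possible, because $\sigma$ has infinitely many immediate successors. We may demand $|b|\ge3$. If $T$ is a Laver tree, we may instead demand $|b|=1$.

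Make $\omega$ steps, at least two at each chosen node, and let $b_0<b_1<\cdots$ be the blocks used. Let $Q$ be the set of branches of the tree generated by the chosen nodes. The splitting nodes of this tree are exactly the chosen nodes, so $Q$ is a perfect subset of $T$, and
$$Q\subseteq[\operatorname{stem}(T);b_0,b_1,\dots].$$
Each block is attached to only one node. Two branches therefore share no block after they have parted, and so *distinct members of $Q$ are almost disjoint*.

If we make infinitely many steps at each chosen node, then $Q$ is a Miller condition. If in addition all blocks are singletons, it is a Laver condition.

## § 2. The main results

**2.1. Theorem.** *For each $\mathbb K\in\{\mathbb M,\mathbb W,\mathbb L,\mathbb V\}$ there is a set $X_{\mathbb K}$ which meets every $\mathbb K$-condition and belongs to all ideals in the corresponding row of the table.*

| $\mathbb K$ | forcings contained in $\mathbb K$ | ideals containing $X_{\mathbb K}$ |
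|---|---|---|
| $\mathbb M$ | $\mathbb M,\mathbb L,\mathbb T,\mathbb R$ | $s^0,\ w^0,\ v^0$ |
| $\mathbb W$ | $\mathbb W,\mathbb V,\mathbb T,\mathbb R$ | $s^0,\ m^0,\ \ell^0$ |
| $\mathbb L$ | $\mathbb L,\mathbb R$ | $s^0,\ w^0,\ v^0,\ m^0,\ t^0$ |
| $\mathbb V$ | $\mathbb V,\mathbb R$ | $s^0,\ m^0,\ \ell^0,\ w^0,\ t^0$ |

*Proof.* We first describe the conditions that will be thin, and then construct the sets $P_\alpha$ for Lemma 1.3.

### Three dense sets

Call $x$ and $y$ *close* if $|x\cap k|-|y\cap k|\in\{-1,0,1\}$ for all $k\in\omega$.

**Lemma 1.** *(a) In $\mathbb M$ and in $\mathbb L$, densely many conditions consist of pairwise almost disjoint sets.*

*(b) In $\mathbb W$ and in $\mathbb V$, densely many conditions have an infinite root. No two members of such a condition are almost disjoint.*

*(c) In $\mathbb M$, in $\mathbb T$ and in $\mathbb W$, densely many conditions have no two distinct close members.*

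*Proof.* Part (a) was shown in 1.4. For (b), move every second block into the root.

For (c), suppose that all $a_n$ have at least three elements, and let $x\ne y$ belong to $[c;a_0,a_1,\dots]$. Some $a_n$ is contained in one of $x,y$ and disjoint from the other, and $x,y$ agree on the rest of the interval $[\min a_n,\max a_n]$. Across this interval $|x\cap k|-|y\cap k|$ changes by at least $3$, so $x$ and $y$ are not close. In $\mathbb T$ and $\mathbb W$ we obtain such blocks by merging the given ones in threes. In $\mathbb M$ we grow a Miller subtree with blocks of size at least $3$. ∎

### Writing a real into a perfect set

Let $x\prec y\prec z$. Go through the numbers belonging to exactly one of these sets in increasing order, and for each write the letter $\mathsf x$, $\mathsf y$ or $\mathsf z$ of its owner. Read the resulting word from left to right, recording $0$ for each occurrence of $\mathsf{yz}$ and $1$ for each occurrence of $\mathsf{yx}$. The finite or infinite binary sequence so obtained is the *code* $\rho(x,y,z)$. It depends only on the three sets.

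For $r,r'\in2^\omega$, write $r\sim r'$ if they become equal after a finite initial segment is deleted from each. The two segments may have different lengths. This is an equivalence relation with countable classes, so it has $\mathfrak c$ classes.

**Lemma 2.** *For every Miller condition $T$ and every $r\in2^\omega$ there is a compact perfect set $P\subseteq T$ such that*

*(i) distinct members of $P$ are almost disjoint;*

*(ii) if $T$ is a Laver condition, any two members of $P$ are close;*

*(iii) $\rho(x,y,z)\sim r$ for all $x\prec y\prec z$ in $P$.*

*Proof.* We grow $P$ in rounds, using singleton blocks if $T$ is a Laver condition. Let $F_0=\{\operatorname{stem}(T)\}$. In round $n$, visit the nodes of $F_n$ in increasing lexicographic order if $r(n)=0$, and in decreasing order if $r(n)=1$. Make two steps at each node visited, and let $F_{n+1}$ consist of the $2^{n+1}$ new nodes. The resulting tree is finitely branching, so $P$ is compact. By 1.4 it is perfect and satisfies (i).

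Each member of $P$ consists of the stem and one block from each round, and the blocks of a round lie below those of all later rounds. For a given $k$, at most one round uses both numbers below $k$ and numbers not below $k$. Only this round can contribute differently to $|x\cap k|$ and $|y\cap k|$. With singleton blocks, this proves (ii).

Now let $x\prec y\prec z$ be in $P$. For all large $n$ they pass through three different nodes of $F_n$, which lie in the same lexicographic order. In round $n$ they therefore receive three different blocks $b_x,b_y,b_z$, where
$$b_x<b_y<b_z\ \text{ if } r(n)=0,\qquad b_z<b_y<b_x\ \text{ if } r(n)=1 .$$
So round $n$ contributes to the word the segment $\mathsf{x\cdots x\,y\cdots y\,z\cdots z}$ in the first case, and its mirror image in the second. Neither segment ends in $\mathsf y$, so the round contributes to the code exactly the digit $r(n)$. The earlier rounds contribute finitely many digits, and (iii) follows. ∎

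### The four sets

Enumerate $\mathbb K$ as $\{K_\alpha:\alpha<\mathfrak c\}$, and fix pairwise $\sim$-inequivalent reals $r_\alpha$ $(\alpha<\mathfrak c)$. We define perfect sets $P_\alpha\subseteq K_\alpha$.

If $\mathbb K$ is $\mathbb M$ or $\mathbb L$, apply Lemma 2 to $K_\alpha$ and $r_\alpha$, and call the result $P_\alpha$.

If $\mathbb K$ is $\mathbb W$ or $\mathbb V$, take a $\mathbb K$-condition $[c;a_0,a_1,\dots]\subseteq K_\alpha$ with $c$ infinite. Then $[\emptyset;a_0,a_1,\dots]$ is a Miller condition, and it is a Laver condition if $\mathbb K=\mathbb V$. Apply Lemma 2 to it and $r_\alpha$ to get $P$, and put
$$P_\alpha=\{c\cup x:x\in P\}.$$
This is a homeomorphic copy of $P$ inside $K_\alpha$. Since $c$ is disjoint from all members of $P$, adding it changes neither $\prec$, nor closeness, nor codes.

In either case, the code of every triple from $P_\alpha$ is equivalent to $r_\alpha$. Hence
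$$|P_\alpha\cap P_\beta|\le2\qquad(\alpha\ne\beta).$$
Lemma 1.3 now yields a set $X_{\mathbb K}\in s^0$ which meets every $P_\alpha$, and thus every $\mathbb K$-condition. The remaining entries of the table follow from Lemma 1.3(b).

- If $\mathbb K$ is $\mathbb M$ or $\mathbb L$, the members of each $P_\alpha$ are pairwise almost disjoint. A condition as in Lemma 1(b) meets $P_\alpha$ in at most one point. So $X_{\mathbb K}\in w^0\cap v^0$.
- If $\mathbb K$ is $\mathbb W$ or $\mathbb V$, the members of each $P_\alpha$ have an infinite common part. A condition as in Lemma 1(a) meets $P_\alpha$ in at most one point. So $X_{\mathbb K}\in m^0\cap\ell^0$.
- If $\mathbb K$ is $\mathbb L$ or $\mathbb V$, the members of each $P_\alpha$ are pairwise close. A condition as in Lemma 1(c) meets $P_\alpha$ in at most one point. So $X_{\mathbb K}\in m^0\cap t^0\cap w^0$.

This proves Theorem 2.1. ∎

**2.2. Theorem** (Brendle [Bre]). *If $\mathbb I$ and $\mathbb J$ are two different forcings among $\mathbb S,\mathbb M,\mathbb L,\mathbb W,\mathbb T,\mathbb V,\mathbb R$, then $i^0\not\subseteq j^0$. If $\mathbb I\not\subseteq\mathbb J$, there is even a set in $i^0$ which meets every $\mathbb J$-condition.*

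*Proof.* Suppose first that $\mathbb I\not\subseteq\mathbb J$. Then $\mathbb J\ne\mathbb S$. Each row of the table lists the ideals of all forcings absent from its middle column. So if $\mathbb J$ is $\mathbb M$, $\mathbb W$, $\mathbb L$ or $\mathbb V$, the set $X_{\mathbb J}$ is as required.

If $\mathbb J=\mathbb T$, use $X_{\mathbb M}$ or $X_{\mathbb W}$. Both meet every Matet condition, and their rows together list all ideals except $t^0$ and $r^0$. If $\mathbb J=\mathbb R$, use $X_{\mathbb L}$ or $X_{\mathbb V}$. Both meet every Mathias condition, and their rows together list all ideals except $r^0$. A set meeting every $\mathbb J$-condition is of course not in $j^0$.

Now suppose that $\mathbb I\subsetneq\mathbb J$. By the first case with the roles exchanged, some $Y\in j^0$ meets every $\mathbb I$-condition. Take $J\in\mathbb J$ disjoint from $Y$. Then $J$ is a closed set containing no $\mathbb I$-condition, so $J\in i^0$ by Lemma 1.2(b). Clearly $J\notin j^0$. ∎

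## § 3. Two complements

**3.1.** Mycielski's ideal $\mathfrak P_2$ consists of the sets $X$ such that $\{x\cap A:x\in X\}\ne\mathcal P(A)$ for every infinite $A\subseteq\omega$. In [Bre, Theorem 3.1] it is shown that $\mathfrak P_2$ is contained in neither $t^0$ nor $r^0$. No further construction is needed for this.

**Proposition.** *The set $X_{\mathbb M}$ constructed in 2.1 lies in $\mathfrak P_2$. Hence $\mathfrak P_2$ is contained in none of $m^0,\ell^0,t^0,r^0$.*

*Proof.* Given an infinite $A$, choose an infinite $B\subseteq A$ with $A\setminus B$ infinite. The closed set $\{x:B\subseteq x\}$ meets each $P_\alpha$ in at most one point, since the members of $P_\alpha$ are pairwise almost disjoint. By Lemma 1.3(a), fewer than $\mathfrak c$ members of $X_{\mathbb M}$ contain $B$. So one of the $\mathfrak c$ sets between $B$ and $A$ is not of the form $x\cap A$ with $x\in X_{\mathbb M}$. The second assertion holds because $X_{\mathbb M}$ meets every Miller condition. ∎

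**3.2.** One may ask whether pairs could replace triples in Lemma 2. For Borel codes they cannot. Spinas [Sp] proved that every Borel colouring of the unordered pairs of the Baire space with finitely many colours has a closed homogeneous set that is not $\sigma$-compact. Such a set contains a Miller condition [Ke, § 21]. If a Borel code of pairs satisfied (iii), we could colour each pair according to whether its code is eventually zero, and both colours would occur in every Miller condition.
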